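\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\eps{\varepsilon}
\def\sm{\setminus}
\def\ovl{\overline}
\def\s{{\underline s}}
\def\Sym{\mathcal S}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Landing of Rays for Cosine Maps]{Landing of Rays and the Dimension Paradox for Cosine Maps with Recurrent or Unbounded Critical Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schleicher proved that if both critical orbits of $z\mapsto ae^z+be^{-z}$ are strictly preperiodic, then all dynamic rays land, and the rays and their landing points fill the Julia set. We obtain this conclusion for every map $\lambda\sin z$ or $\lambda\cos z$ which has no irrationally indifferent cycle and is not infinitely renormalizable, and also for every real $\lambda$. More generally, if the critical values of a cosine map are not on rays and are suitably separated by preperiodic rays, then the rays land uniformly if and only if the Julia sets of all renormalizations are locally connected.

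The starting point is a landing theorem for periodic rays and repelling periodic points of cosine maps which does not require bounded critical orbits. As a consequence of these results, the strongest form of the dimension paradox holds even for maps whose critical orbits are dense in the plane.
\end{abstract}

\maketitle

\section{Introduction}

The dynamic rays of a polynomial with connected Julia set are used in two stages. First, by theorems of Douady and Hubbard, periodic rays land and repelling periodic points are landing points. Then one cuts the plane along such rays in order to find out whether all rays land and all points of the Julia set are reached. For quadratic polynomials this is so unless there is an irrationally indifferent cycle or the map is infinitely renormalizable \cite{Orsay,Hubbard}, and it is so for all real parameters \cite{LvS}. The critical point may well be recurrent.

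The escaping points of a cosine map $E(z)=ae^z+be^{-z}$ are also organized in rays \cite{RS}. Let us say that the rays {\em describe the Julia set} if every ray lands in $\C$ and every point of the Julia set is on a ray or is the landing point of one. Schleicher \cite{Schleicher} proved this when both critical orbits are strictly preperiodic. His result has been extended, for much larger classes of entire functions, to hyperbolic \cite{Rigidity}, strongly subhyperbolic \cite{MB}, strongly geometrically finite \cite{ARS} and strongly postcritically separated maps \cite{PS1,PS2}. In all these cases, the postsingular set meets the Julia set in a discrete set.

Beyond the discrete case, even the first stage is a problem, because critical orbits can oscillate between a bounded set and $\infty$. The Douady--Hubbard landing theorem has analogs for exponential maps \cite{RempeLanding} and for bounded postsingular sets \cite{BL,BR}. For cosine maps with an unbounded critical orbit, both the landing of periodic rays and the accessibility of repelling periodic points are stated as open in \cite[Section~13]{BR}; see also \cite[Section~2.3]{DD}.

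In this paper we carry out both stages. Suppose that no critical value lies on a ray, so that no ray branches. We show that every periodic ray lands and that every repelling periodic point is the landing point of a periodic ray (Theorem~\ref{ThmPeriodic}). We then consider {\em separated} maps: essentially, those for which a preperiodic ray from the left and one from the right land together. They include the maps of \cite{Schleicher}. For a separated map, the rays land uniformly if and only if all connected Julia sets of polynomial-like restrictions are locally connected, and in this case the rays describe the Julia set (Theorems~\ref{ThmUniform} and~\ref{ThmEveryPoint}). So the only obstructions are those which already occur for polynomials. For the families $\lambda\sin z$ and $\lambda\cos z$ we can dispense with all auxiliary hypotheses, and we obtain the same range of parameters as stated above for quadratic polynomials (Theorem~\ref{ThmFamilies}). We do not settle the landing of all rays for general cosine maps which are not separated.

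The union of all rays always has Hausdorff dimension $1$ \cite{RS}, a phenomenon discovered by Karpi\'nska \cite{Karpinska} for exponential maps. If the Julia set is $\C$ and is described by the rays, then this one-dimensional set connects every other point of the plane to $\infty$. This is the dimension paradox of \cite{Schleicher}. It now applies to infinitely renormalizable real maps and to maps with dense critical orbits.

We use the puzzles of Branner, Hubbard and Yoccoz, and the solution of the Branner--Hubbard conjecture \cite{QY,KvS}. Puzzles for cosine maps were used by Qiu and Wang \cite{QW} to study boundaries of Fatou components. Drach and Dudko \cite{DD} have developed a Yoccoz theory for a large class of entire maps with bounded postcritical sets, including local connectivity of a compact invariant set containing the critical orbits. The additional tools here are a length--area estimate on the cylinder $\C/2\pi i\Z$, which replaces boundedness of the postcritical set, and a compactness argument for limits of arcs on rays.

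\section{Notation and Background}

Let $E(z)=ae^z+be^{-z}$ with $ab\ne0$. We write $E^k$ for the iterates, $J$ for the Julia set and $D(z,r)$ for round disks. Constants called $C$ depend only on $E$. The {\em critical orbits} are the orbits of the critical values $\pm v=\pm2\sqrt{ab}$. All preimages of $\pm v$ are simple critical points, $E$ is symmetric about each of them, and there are no finite asymptotic values. So if a simply connected domain contains no critical value, or exactly one, then each component of its preimage is simply connected and maps properly with degree $1$ or $2$, respectively.

All orbits in the Fatou set are bounded \cite{EL}. Hence escaping points are in $J$, and points with bounded orbits are dense in $\C$. Since $(E')^2=E^2-v^2$, for all $H,\eps>0$ there is a $\rho$ such that connected sets $X$ satisfy
\begin{equation}\label{EqFar}
\begin{gathered}
\diam X\le\eps\diam E(X)\\
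\text{if $\diam E(X)\le H$ and $E(X)\not\subset D(0,\rho)$.}
\end{gathered}
\end{equation}
Set $F(t):=e^t-1$. For every sufficiently large $C$,
\begin{equation}\label{EqGrowth}
|E(z)|+C\le F(|z|+C).
\end{equation}

An {\em address} is a sequence $\s=s_1s_2\dots$ of integers, each labeled ``left'' or ``right''. The shift is denoted $\sigma$, and $t_\s:=\inf\{t>0\colon |s_{k+1}|/F^k(t)\to0\}$. In \cite{RS}, tails of rays are constructed near $\infty$ and extended by pull-backs; this is obstructed only if a ray contains a critical value. {\em Except in Theorem~\ref{ThmFamilies}, we assume throughout that no critical value lies on a ray.} This holds in particular if no critical orbit escapes.

\begin{theorem}[Dynamic Rays \cite{RS}]\label{ThmRays}
For every $\s$ with $t_\s<\infty$ there is an injective curve $g_\s\colon(t_\s,\infty)\to\C$ of escaping points with
\[
E(g_\s(t))=g_{\sigma\s}(F(t)),\qquad |\Re E^k(g_\s(t))|=F^k(t)+O(1)\quad(k\to\infty).
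\]
These rays are disjoint, and raising $s_1$ by one translates $g_\s$ by $2\pi i$. Their union $R$ is completely invariant and has Hausdorff dimension $1$. Every ray with $t_\s>0$ lands, and every escaping point is on a ray or is a landing point.
\end{theorem}

We call $t$ the {\em potential} of $g_\s(t)$. A ray is {\em left} or {\em right} according to the label of $s_1$; this label is the sign in the next lemma.

\begin{lemma}[Estimates on Rays]\label{LemRays}
\mbox{}
\begin{enumerate}
\item[(a)] If $|s_{k+1}|\le F^k(t)$ for all $k\ge1$, then $|g_\s(u)\mp u-c_\s|\le1$ for $u\ge t+C$. Here $c_\s$ depends only on $s_1,s_2$, and $|c_\s-2\pi is_1|\le C$.
\item[(b)] Suppose that $\s^n\to\s$ entrywise and that $|s^n_{k+1}|\le F^k(t)$ for all $n$ and all $k\ge m$. Then $g_{\s^n}(u)\to g_\s(u)$ for every $u>t$.
\item[(c)] If $g_{\s^n}(t_n)$ converges to a non-escaping point $z$, then $t_n\to0$.
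\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the tail estimate of \cite[Section~3]{RS}. The tails are obtained there as limits, uniformly in potential and address, of curves depending on finitely many entries. So in (b) we have $g_{\sigma^k\s^n}\to g_{\sigma^k\s}$ uniformly on $[F^k(u),\infty)$ if $k$ is large. This convergence survives $k$ pull-backs, because rays contain no critical values and (a) selects the same branches near $\infty$.

By \eqref{EqGrowth} and Theorem~\ref{ThmRays}, always $t\le|g_\s(t)|+C$. In (c), this gives $\limsup t_n\le F^{-k}(|E^k(z)|+C)$ for all $k$, and the infimum of these bounds is $0$.
\end{proof}

The following lemma is a variant of \cite[Lemma~3]{Schleicher}.

\begin{lemma}[Horizontal Expansion]\label{LemHoriz}
For every $h>0$ there is an $\eta>0$ with the following property: if $|\Im E^k(z)-\Im E^k(w)|\le h$ for all $k$ and $|\Re z|\ge|\Re w|+\eta$, then $|\Re E^k(z)|\ge F^k(1)$ for all $k$. An orbit in $\{|\Im z|\le h\}$ either lies in $R$ or is bounded in terms of $h$.
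\end{lemma}
\begin{proof}
We have $|\Re E(z)|-|\Re E(w)|\ge|E(z)|-2|E(w)|-h$. If $x:=|\Re z|-|\Re w|$ is large, this is at least $c_1e^x-c_2$, with positive constants depending on $h$. For large $\eta$ and $t\ge1$, a difference of at least $\eta-1+t$ thus becomes one of at least $\eta-1+F(t)$. For the last claim, let $w$ be a fixed point: an orbit with bounded imaginary parts which escapes at this speed lies in $R$ by \cite[Theorem~4.2]{RS}.
\end{proof}

We need two general facts. The first follows from \cite[Lemma~2.2]{CJY} and the Koebe theorem.

\begin{lemma}[Bounded Degree]\label{LemDegree}
Let $f\colon U\to W$ be a proper holomorphic map of degree at most $d$ between simply connected proper subdomains of $\C$. If $X\subset U$ is connected and $f(X)$ has hyperbolic diameter at most $M$ in $W$, then $U\supset D(z,\kappa\diam X)$ for all $z\in X$, where $\kappa=\kappa(d,M)>0$.
\end{lemma}

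\begin{theorem}[No Wandering Components \cite{QY,KvS}]\label{ThmBH}
Let $(U_i)$ and $(V_j)$ be two finite families of smooth Jordan domains, each with disjoint closures, such that $\bigcup U_i\Subset\bigcup V_j$. Let $G$ map each $U_i$ holomorphically and properly onto some $V_{j(i)}$. Then every component of $K_G:=\{z\colon G^k(z)\in\bigcup U_i\text{ for all }k\ge0\}$ is a point or is eventually periodic.
\end{theorem}

In \cite{QY} this is stated for components of filled Julia sets of polynomials. To reduce to that case, choose a round disk $V\Supset\bigcup V_j$ and slightly larger domains $\hat U_i\Supset U_i$. Extend $G$ to quasiregular coverings $\hat U_i\sm U_i\to V\sm V_{j(i)}$ which are holomorphic over the other $V_j$. No orbit meets the support of the dilatation twice, so the extension can be straightened to a polynomial as in \cite{DH}. Each $U_i$ is a component of the preimage of $\bigcup V_j$, so components of $K_G$ correspond to components of the filled Julia set.

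A {\em small Julia set} of $E$ is a connected filled Julia set of a polynomial-like restriction $E^q\colon U\to V$ of degree at least $2$. Near such a set, $E^q$ is quasiconformally conjugate to a polynomial \cite{DH}.

\section{Landing of Periodic Rays}

In this section $L$ is a sufficiently large number. Successive pull-backs of a distant disk are disjoint as long as they stay in a vertical strip, and this strip has small area modulo $2\pi i$. Therefore they are too small to leave it. To make this precise, we shrink the disk slightly in each step, as in Przytycki's method of shrinking neighborhoods \cite{Przytycki}.

\begin{lemma}[Pull-Backs of a Distant Disk]\label{LemPull}
For every $u\in[4\log L,L^4]$ there are numbers $a_n\ge0$ with $\sum_{n\ge1}a_n\le C\log L$ and the following property. Let $z_0,\dots,z_n$ satisfy $E(z_j)=z_{j-1}$, $\bigl||\Re z_0|-u\bigr|\le u/100$, and $|\Im z_j|\le8L$ for $j<n$. Then the component of $E^{-n}(D(z_0,u/100))$ containing $z_n$ has diameter at most $\sqrt{a_n}$.
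\end{lemma}
\begin{proof}
Let $A_j$ be the set of points with $|\Re z|\le5\log L$ whose orbit leaves $\{|\Re z|\le u/2\}$ for the first time at step $j$. These sets are disjoint and $2\pi i$-periodic, so their areas $\alpha_j$ modulo $2\pi i$ satisfy $\sum\alpha_j\le20\pi\log L$.

After a translation, we may assume that $|\Im z_n|\le8L$. For $r\le8$, let $U_j(r)$ be the component of $E^{-j}(D(z_0,ru/100))$ containing $z_j$. Note that $U_0(8)\subset\{|\Re z|>u/2\}$ contains no critical value. We construct radii $8=r_0\ge r_1\ge\dots\ge r_n\ge2$ such that, for $j\ge1$, the set $U_j(r_j)$ lies in $\{|\Im z|\le9L\}$ and contains at most one critical value.

Suppose that $r_0,\dots,r_{j-1}$ are given. On $U_1(8)$ we have
\[
|\Re z|\le\log(2u+8L)+C\le\min\{u/2,\,5\log L\}.
\]
Inductively, for $2\le i\le j$ we have $U_{i-1}(r_{j-1})\subset D(0,10L)$, and thus $|\Re z|\le\log L+C$ on $U_i(r_{j-1})$. Hence $U_i(r_{j-1})\subset A_i$ for $1\le i\le j$. Each critical value lies in at most one of these sets, so $U_j(r_{j-1})$ is simply connected and $E^j$ maps it properly with degree at most $4$. Its area is at most $2\alpha_j$, because $E$ is at most two-to-one on it.

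Let $r<r'<r_{j-1}$. The boundary of $U_j(r')$ surrounds $U_j(r)$ and covers a circle of radius $x=r'u/100$ at most four times. By the Cauchy--Schwarz inequality,
\[
(2\diam U_j(r))^2\le 8\pi x\int_{\partial U_j(r')}\frac{|dz|}{|(E^j)'(z)|}.
\]
Integration against $dx/x$ gives
\begin{equation}\label{EqArea}
(\diam U_j(r))^2\,\log(r_{j-1}/r)\le4\pi\alpha_j .
\end{equation}
Set $r_j^*:=r_{j-1}\exp(-4\pi\alpha_j/L^2)$. Then $\diam U_j(r_j^*)\le L$, so $U_j(r_j^*)\subset\{|\Im z|\le9L\}$.

If $v\notin U_j(r_j^*)$, set $r_j:=r_j^*$. Otherwise $v\in A_j$, which happens for at most one $j$, and we set $r_j:=r_j^*/2$. If $U_j(r_j)$ contained both critical values, then Lemma~\ref{LemDegree} would give $D(v,2\kappa|v|)\subset U_j(r_j^*)\subset A_j$ with an absolute constant $\kappa$. For large $L$ this is impossible, because this fixed disk contains a point with bounded orbit.

Finally, $r_j\ge4\exp(-4\pi\sum\alpha_i/L^2)\ge2$, which completes the construction. The claim follows from \eqref{EqArea} with $r=1$ and $a_n:=4\pi\alpha_n/\log2$.
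\end{proof}

Let $\Sym_L$ be the set of addresses with $|s_k|\le L$ for all $k$. Set $\tau_n:=F^{-n}(4\log L)$ for $n\ge-1$, and $\gamma_n(\s):=g_\s([\tau_n,\tau_{n-1}])$ for $n\ge0$. Thus $E(\gamma_n(\s))=\gamma_{n-1}(\sigma\s)$.

\begin{lemma}[Square Summable Segments]\label{LemSquare}
There are numbers $d_n$ with $\sum_{n\ge1}d_n^2\le(\log L)^4$ such that for all $\s\in\Sym_L$ and $n\ge1$:
\begin{enumerate}
\item[(a)] if $E^j(\gamma_n(\s))\subset\{|\Im z|\le8L\}$ for $1\le j\le n$, then $\diam\gamma_n(\s)\le d_n$;
\item[(b)] if $n\le L$, then $\diam\gamma_n(\s)\le d_n$, and $|\Im g_\s(t)-2\pi s_1|\le L$ for all $t\ge\tau_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Cover $[\tau_0,\tau_{-1}]=[4\log L,L^4-1]$ by $O(\log L)$ intervals $[u_i,1.005u_i]$ with left endpoints in it. By Lemma~\ref{LemRays}(a), every ray with address in $\Sym_L$ maps the $i$-th interval into a disk as in Lemma~\ref{LemPull}, with $u=u_i$ and centered at the point of potential $u_i$. So (a) holds with $d_n:=\sum_i\sqrt{a_n(u_i)}$, and $\sum d_n^2=O((\log L)^3)$.

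We prove (b) by induction, for all addresses at once. The bound on imaginary parts holds for $t\ge\tau_0$. If it holds for $t\ge\tau_{n-1}$, then (a) applies to $\gamma_n(\s)$, because $2\pi L+L<8L$. For $t\ge\tau_n$ we get
\[
|\Im g_\s(t)-2\pi s_1|\le C+d_1+\dots+d_n\le C+\sqrt L\,(\log L)^2\le L.\qedhere
\]
\end{proof}

\begin{theorem}[Periodic Rays and Periodic Points]\label{ThmPeriodic}
Let $E$ be any cosine map with no critical value on a ray. Then every periodic ray lands at a repelling or parabolic periodic point, and every repelling periodic point is the landing point of a periodic ray.
\end{theorem}
\begin{proof}
Consider a cycle of rays of period $q$. By \eqref{EqFar} there is a $\rho$ such that $\diam X\le\frac12\diam E^q(X)$ whenever $X$ is connected and $E^q(X)$ has diameter at most $1$ and avoids $D(0,\rho)$. Choose $L$ large in terms of $\rho$ and the cycle. On each ray of the cycle, consider the arcs $\beta_k:=g_\s([\tau_{(k+1)q},\tau_{kq}])$, so that $E^q(\beta_{k+1})=\beta_k$.

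If some $\beta_k$ has diameter at most $1$ and leaves $D(0,\rho+2)$, then inductively $\diam\beta_{k+i}\le2^{-i}$, and the rays land. So suppose that all arcs $\beta_k$ which leave $D(0,\rho+2)$ have diameter greater than $1$. We claim that $\diam\gamma_n(\s)\le d_n$ for all $n$ and all $\s$ in the cycle. Assume this up to some $n$. The arcs $\beta_k$ with $(k+1)q\le n$ on one ray satisfy $\sum(\diam\beta_k)^2\le q(\log L)^4$. So those which leave $D(0,\rho+2)$ have total diameter at most $q(\log L)^4$. It follows that
\[
|\Im g_\s(t)|\le|c_\s|+\rho+3+2q(\log L)^4\le8L\qquad\text{for }t\ge\tau_n,
\]
and Lemma~\ref{LemSquare}(a) gives the claim for $n+1$.

Hence $\diam\beta_k\to0$, and eventually $\beta_k\subset D(0,\rho+2)$. The limit set of the ray is then a continuum of fixed points of $E^q$, so it is a point. In either case the landing point is repelling or parabolic by the snail lemma.

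For the second claim we pull back a ray towards the cycle, as in \cite{BL}. Given a repelling cycle, choose a union $\Delta$ of small disjoint disks around its points such that the inverse branch $\psi$ of $E$ along the cycle maps $\ovl\Delta$ into $\Delta$. Set $\delta:=\dist(\psi(\ovl\Delta),\partial\Delta)$. Backward orbits of points on rays are dense in $J$, so there is a point $w=g_{\s^0}(t_0)\in\Delta$ with bounded address. Write $\psi^m(w)=g_{\s^m}(t_m)$, where $\sigma\s^m=\s^{m-1}$ and $t_m=F^{-m}(t_0)$. For large $L$ we have $\s^0\in\Sym_L$ and $\Delta\subset D(0,L)$, and there is an $n\in[L/2,L]$ with $d_n<\delta$ and $\tau_{n-1}<t_0$. We claim that for all $m$
\begin{equation}\label{EqTrap}
\s^m\in\Sym_L\qquad\text{and}\qquad g_{\s^m}([t_m,\tau_{n-1}])\subset\Delta,
\end{equation}
where the interval is empty if $t_m>\tau_{n-1}$.

Assume this for $m-1$. Then $g_{\s^m}$ is a translate of a ray with address in $\Sym_L$, so Lemma~\ref{LemSquare}(b) applies to it. Let $t:=\max\{t_m,\tau_n\}$. The arc $g_{\s^m}([t_m,t])$ is either the point $\psi^m(w)$ or the $\psi$-image of the previous arc in \eqref{EqTrap}, so it lies in $\psi(\Delta)$. Hence $2\pi|s^m_1|\le L+|g_{\s^m}(t)|\le2L$. If $t_m\le\tau_{n-1}$, then $\gamma_n(\s^m)$ contains $g_{\s^m}(t)$ and has diameter less than $\delta$, so it lies in $\Delta$. This proves \eqref{EqTrap}.

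Let $\Sigma\subset\Sym_L$ be the set of limits of subsequences of $(\s^m)$. It is non-empty and compact, and $\sigma\Sigma\subset\Sigma$. By \eqref{EqTrap} and Lemma~\ref{LemRays}(b), every $\s\in\Sigma$ satisfies $g_\s((0,\tau_{n-1+k}])\subset\psi^k(\ovl\Delta)$ for all $k$. So $g_\s$ lands on the cycle. Since $E$ is injective on $\psi(\ovl\Delta)$, the shift is injective on $\Sigma$. By compactness there is an $N$ such that, within $\Sigma$, any $N$ consecutive entries determine the preceding one, and thus all preceding ones. Therefore $\Sigma$ is finite and consists of periodic addresses. The corresponding rays reach every point of the cycle.
\end{proof}

\section{Landing of All Dynamic Rays}

We say that the rays {\em land uniformly} if
\[
\omega(t):=\sup_{\s\colon t_\s<t}\diam g_\s((t_\s,t])\longrightarrow0\qquad\text{as }t\to0.
\]
For polynomials, the analogous property is equivalent to local connectivity of the Julia set.

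We call $E$ {\em separated} if there is a finite union $\Gamma$ of periodic or preperiodic rays and their landing points, with $E(\Gamma)\subset\Gamma$, such that
\begin{enumerate}
\item[(S1)] all periodic points in $\Gamma$ are repelling;
\item[(S2)] a left ray and a right ray in $\Gamma$ have a common landing point;
\item[(S3)] $\Gamma$ meets either all bounded critical orbits or none of them.
\end{enumerate}
Unbounded critical orbits never meet $\Gamma$. Up to Theorem~\ref{ThmEveryPoint}, we fix a separated map and such a set $\Gamma$.

The set $E^{-n}(\Gamma)$ is a locally finite union of rays and their landing points, which we call {\em vertices}. Its complementary components are the {\em pieces of depth $n$}. They are simply connected, and each occupies at most one sector at any vertex.

Let $\Pi$ be the curve formed by the two rays in (S2) and their landing point. The preimage of an arc from $v$ to $-v$ is a $2\pi i$-periodic curve, so it meets $\Pi$. Hence no piece contains both critical values, and $E$ maps each piece of depth $n+1$ onto a piece of depth $n$ with degree $1$ or $2$. In particular, each piece has finitely many boundary rays. Since $\Pi+2\pi i\Z\subset E^{-1}(\Gamma)$, there is an $h$ such that imaginary parts vary by at most $h$ on each piece of depth $1$ and on each ray, and such that
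\begin{equation}\label{EqHeight}
|\Im g_\s(t)-2\pi s_1|\le h\qquad\text{for all $\s$ and $t>t_\s$.}
\end{equation}

A {\em nest} $P$ is a sequence $P_0\supset P_1\supset\cdots$ in which $P_n$ is a piece of depth $n$. Its image is the nest $(EP)_n:=E(P_{n+1})$. {\em A nest whose pieces all have a given vertex of $\Gamma$ on their boundaries is eventually periodic.} Indeed, the number of sectors of depth $n$ at a periodic vertex is bounded independently of $n$, so the periodic vertices carry only finitely many such nests.

Given finitely many periodic or preperiodic rays and a large $r$, a {\em cut-off domain} is a Jordan domain $B$ with $D(0,r)\subset B\subset D(0,2r)$ whose boundary meets each of these rays exactly once. It exists by Lemma~\ref{LemRays}(a). The next lemma adapts the thickening of puzzle pieces from \cite{Milnor}; compare \cite{QW}.

\begin{lemma}[Periodic Nests Have Cores]\label{LemCore}
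Let $P$ be a nest of period $q$. Then $G:=E^q$ has a polynomial-like restriction, possibly of degree $1$, whose filled Julia set is connected and contains all non-escaping points of $Y:=\bigcap\ovl{P_n}$. Its degree is that of $G\colon P_{n+q}\to P_n$ for large $n$.
\end{lemma}

We call such a filled Julia set a {\em core} of $P$. It is a point or a small Julia set.

\begin{proof}
Orbits in $Y$ have uniformly bounded imaginary parts. By Lemma~\ref{LemHoriz}, those not in $R$ are uniformly bounded. Choose $n\ge1$ so large that
\begin{equation}\label{EqStable}
\text{any critical value in $(E^jP)_n$ lies in $(E^jP)_m$ for all $m$,}
\end{equation}
for every $j$. The orbit of such a critical value is bounded and avoids $\Gamma$. The degree $d$ of $G\colon P_{m+q}\to P_m$ is constant for $m\ge n$. So the critical points of $G$ in $P_{n+q}$ lie in $Y$, and they do not escape.

After increasing $n$, there are no critical points of $G$ on $\partial P_{n+q}$. This is clear if $\Gamma$ meets no critical orbit. Otherwise $d=1$ by (S3). Then $G$ is injective on the vertices in $Y$, because a piece has only one sector at each vertex. So these vertices are periodic, hence repelling and not critical. The finitely many critical vertices of $P_{n+q}$ thus disappear at greater depth, and no new ones appear.

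Since $P_n$ has one sector at each vertex, it follows that $G^{-1}(\ovl{P_n})$ coincides with $\ovl{P_{n+q}}$ in a neighborhood of the latter set. Take a cut-off domain $B$ for the boundary rays of $P_n$, and set
\[
\Lambda:=\ovl{P_n}\cap\ovl B,\qquad\Lambda':=\ovl{P_{n+q}}\cap G^{-1}(\Lambda),\qquad Z:=\Lambda'\cap\partial P_{n+q}.
\]
Then $\Lambda$ is a closed Jordan domain. For large $r$, the set $\Lambda'$ is connected and contains the non-escaping points of $Y$. It lies in $D(0,r/2)$, because $P_{n+q}$ and its first $q$ images have bounded imaginary parts. Thus $\Lambda'\subset\Lambda$ and $\Lambda'\cap\partial\Lambda\subset Z$.

There is a continuous metric $e^{\varphi}|dz|$ which $G$ strictly expands at all points of $Z$. To find it, first choose $\varphi$ so that this holds at the finitely many vertices in $Z$, and hence near them; this is possible because they are not critical and their cycles are repelling. Then add to $\varphi$ a large multiple of the potential, set to $0$ at the vertices and extended continuously from $Z\cup G(Z)$. This works because $G$ strictly increases positive potentials.

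Let $V$ be the $\eps$-neighborhood of $\Lambda$ in this metric, with holes filled in, and let $U$ be the component of $G^{-1}(V)$ containing $\Lambda'$. As $\eps\to0$, the domain $U$ shrinks to $\Lambda'$. Points of $\partial U$ near $Z$ have distance less than $\eps$ from $\Lambda'$ by expansion, and the other points of $\partial U$ are interior to $\Lambda$. So $U\Subset V$. The map $G\colon U\to V$ has degree $d$, and its critical orbits stay in $\Lambda'$.
\end{proof}

A {\em limit continuum} is a Hausdorff limit $X\subset\C$ of compact arcs $A_k$ on rays whose maximal potentials tend to $0$. It is {\em non-trivial} if it is not a point. Limit continua lie in $J$, and their images and Hausdorff limits are again limit continua. By Lemma~\ref{LemHoriz}, an arc on a ray with potentials less than $1$ has diameter at most $h+2\eta$. The same bound holds for limit continua. Now \eqref{EqFar} has three consequences:
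\begin{itemize}
\item a non-trivial limit continuum contains no escaping point;
\item limit continua of diameter at least $\eps$ have real parts bounded in terms of $\eps$, and so do arcs of diameter at least $\eps$ with small potentials;
\item if all limit continua are trivial, then the rays land uniformly.
\end{itemize}
For the last one, translate arcs violating uniform landing into a bounded set and pass to a limit.

Let $X$ be a non-trivial limit continuum. Only finitely many rays in $E^{-n}(\Gamma)$ come near $X$, and they all land. So $A_k$ lies on none of them for large $k$. A diagonal argument yields a nest $P$ with $X\subset\bigcap\ovl{P_n}$. We call any such $P$ a {\em nest of $X$}; then $EP$ is a nest of $E(X)$.

\begin{lemma}[Limit Continua Avoid the Graph]\label{LemAvoid}
Suppose that every periodic nest has a locally connected core. Then there is an $M$ such that for every non-trivial limit continuum $X$ and every nest $P$ of $X$:
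\begin{enumerate}
\item[(a)] $P$ is not eventually periodic;
\item[(b)] $\diam X\le M\dist(X,\Gamma)$;
\item[(c)] the degree of $E^n\colon P_n\to(E^nP)_0$ tends to $\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise, after passing to an image, $X$ lies in a locally connected small Julia set $K$. Rays are disjoint from $K$. Straightening and the B\"ottcher map give coordinates outside of $K$, near $K$, in which the polynomial-like map is $\zeta\mapsto\zeta^d$ on $|\zeta|>1$. The inverse coordinate map extends continuously to the unit circle. So in these coordinates the arcs $A_k$ approach the circle and their diameters do not tend to $0$. Along a subsequence, their arguments sweep across a fixed interval.

By Theorem~\ref{ThmPeriodic}, some ray lands at a repelling periodic point in $K$. In our coordinates, the iterated preimages of its end land at a dense subset of the circle. One of them lands inside the interval, so it meets infinitely many $A_k$. These arcs then lie on one landing ray, and their diameters tend to $0$. This is a contradiction.

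(b) First, $X\cap\Gamma=\emptyset$: the set $X$ contains no escaping point, and it contains no vertex of $\Gamma$ by (a). Call a sequence of non-trivial limit continua $X_k$ with points $y_k\in\Gamma$ {\em bad} if $\dist(y_k,X_k)/\diam X_k\to0$. In a bad sequence $\diam X_k\to0$, since otherwise a subsequence would converge to a non-trivial limit continuum meeting $\Gamma$.

Suppose that a bad sequence exists. On small disks, $E$ is linear or quadratic up to uniformly bounded distortion, so the image of a bad sequence is bad. We may thus assume that all $y_k$ lie in the union $\Gamma'$ of the periodic rays of $\Gamma$ and their landing points. There are no critical points on $\Gamma'$. An orbit in $\Gamma'$ needs only a bounded number of steps to pass from a neighborhood of the repelling cycles to large real parts. So $|(E^j)'|$ grows exponentially, uniformly on $\Gamma'$. Consequently there is a $\delta>0$ with the following property: for $y\in\Gamma'$ and $j\ge0$, the branch $\psi_j$ of $E^{-j}$ sending $E^j(y)$ to $y$ is univalent on
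\[
D_j:=D\bigl(E^j(y),\,\delta(1+|E^j(y)|)\bigr),
\]
and $\diam\psi_j(D_j)\to0$. Here we use that the first pull-back of $D_j$ has diameter $O(\delta)$.

For $y=y_k$ with $k$ large, let $j=j(k)$ be the last index with $X_k\subset\psi_j(\frac12D_j)$. By the Koebe distortion theorem, the continua $E^{j(k)}(X_k)$ with the points $E^{j(k)}(y_k)$ form a bad sequence. On the other hand, $|E'|\le C(1+|E|)$, so the first pull-back of $\frac12D_{j+1}$ contains a disk of fixed radius around $E^j(y_k)$. By the choice of $j$, the set $E^j(X_k)$ leaves this disk. So the diameters in this bad sequence do not tend to $0$, a contradiction.

(c) By (b), $E^n(X)$ lies in $(E^nP)_0$ and has uniformly bounded hyperbolic diameter there. If the degrees were bounded along a subsequence, Lemma~\ref{LemDegree} would give a disk around a point of $X$ which lies in all $P_n$. The iterates would omit $\Gamma$ on this disk, although $X\subset J$.
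\end{proof}

\begin{theorem}[Criterion for Uniform Landing]\label{ThmUniform}
For a separated cosine map, the following are equivalent:
\begin{enumerate}
\item the rays land uniformly;
\item every small Julia set is locally connected;
\item every periodic nest has a locally connected core.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1), and let $K$ be a small Julia set. There are points of $R$ near $K$. In the coordinates used above, the iterated preimages of one of them under $\zeta\mapsto\zeta^d$ come within bounded hyperbolic distance of every point near the circle. So every $z\notin K$ near $K$ can be joined to $R$ by a curve in $\C\sm K$ whose diameter tends to $0$ as $z\to K$.

If $K$ is not locally connected, some prime end has an impression of diameter $\delta>0$. There are then crosscuts $c_k$ with $\diam c_k\to0$ which cut off regions $\Omega_k\subset\C\sm K$ shrinking to this impression. For large $k$, there is a point of $R\cap\Omega_k$ at distance at least $\delta/4$ from $c_k$. Its ray must leave $\Omega_k$ through $c_k$. This gives arcs on rays within $\ovl{\Omega_k}$ of diameter at least $\delta/4$. Their potentials tend to $0$ by Lemma~\ref{LemRays}(c), contradicting (1). Thus (1) implies (2), and (2) implies (3) by Lemma~\ref{LemCore}.

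Now assume (3), and suppose that there is a non-trivial limit continuum $X$, with nest $P$. Say that a piece $T$ of depth $m$ is {\em visited} at time $j$ if $(E^jP)_m=T$; then $E^j(X)\subset T$. We first use Lemma~\ref{LemAvoid}(c) to restrict the visited pieces, by degree estimates familiar from polynomial puzzles \cite{QY,RY}.

If $j$ is the first visit to $T$, then $E^j\colon P_{m+j}\to T$ has degree at most $4$. Indeed, the pieces $E^i(P_{m+j})$, $0\le i\le j$, are disjoint: if the $i$-th met the $i'$-th with $i<i'$, it would be contained in it, and $T$ would be visited at time $j-(i'-i)$. So each critical value lies in at most one of them.

It follows that only finitely many pieces of depth $1$ are visited; otherwise the degrees in Lemma~\ref{LemAvoid}(c) would be at most $8$ infinitely often. By Lemma~\ref{LemHoriz}, the orbit of $X$ is bounded. Hence only finitely many pieces of each depth are visited.

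Next, suppose that all pieces of a periodic nest $Q$ are visited. Choose $n$ as in \eqref{EqStable} for $Q$. For $m>n$, let $j$ be the first visit to $Q_m$. Since $E^jP\ne Q$, there is a largest $l\ge m$ with $(E^jP)_l=Q_l$. Set $T:=(E^jP)_{l+1}$. For $k>n$, the map $E$ has the same degree on $Q_k$ and $Q_{k+1}$, so it sends $Q_k\sm Q_{k+1}$ into $(EQ)_{k-1}\sm(EQ)_k$. The same holds for the images of $Q$. Therefore
\[
E^i(T)\subset(E^iQ)_{l-i}\sm(E^iQ)_{l-i+1}\qquad\text{for }0\le i\le l-n,
\]
and these sets contain no critical value. So $E^{j+l+1}$ has degree at most $4\cdot2^{n+1}$ on $P_{j+l+1}$. Since $m$ is arbitrary, this contradicts Lemma~\ref{LemAvoid}(c). Thus every eventually periodic nest has a piece which is not visited.

We conclude that for some $m\ge1$, the closures of all visited pieces $T_1,\dots,T_p$ of depth $m$ are disjoint from $\Gamma$. Otherwise K\"onig's lemma would give a nest of visited pieces which all touch $\Gamma$. A piece touching a ray also touches its landing point, so these pieces would share a vertex of $\Gamma$, and the nest would be eventually periodic.

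The map $G:=E^m$ sends each $T_i$ properly onto a piece $W_i$ of depth $0$. Take a cut-off domain $B$ for $\Gamma$, with $r$ so large that $D(0,r)$ contains the orbit of $X$, the critical values of $G$, and the compact set
\[
N:=\bigcup_i\ovl{T_i}\cap G^{-1}(\ovl B)\subset\C\sm\Gamma .
\]
This is possible because the sets $E^j(T_i)$ with $j<m$ have bounded imaginary parts. For each piece $W$ of depth $0$, choose a smooth Jordan domain $V_W\Subset W\cap B$ which contains $N\cap W$ and the critical values of $G$ in $W$. The domains $U_i:=T_i\cap G^{-1}(V_{W_i})\Subset T_i$ and $V_W$ satisfy the hypotheses of Theorem~\ref{ThmBH}, and $X\subset K_G$.

So there are $k\ne k'$ such that $G^k(X)$ and $G^{k'}(X)$ lie in the same component of $K_G$. This component avoids all $E^{-n}(\Gamma)$, so it lies in a single piece of each depth. Hence $G^kP=G^{k'}P$, contradicting Lemma~\ref{LemAvoid}(a). All limit continua are therefore trivial, and (1) follows.
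\end{proof}

\begin{theorem}[The Rays Describe the Julia Set]\label{ThmEveryPoint}
If a separated cosine map satisfies the conditions of Theorem~\ref{ThmUniform}, then every ray lands in $\C$, and every point of $J$ is on a ray or is the landing point of a ray.
\end{theorem}
\begin{proof}
Rays with $t_\s>0$ land by Theorem~\ref{ThmRays}, and the others land because $\omega(t)\to0$. Theorem~\ref{ThmRays} also covers escaping points, so let $z\in J$ be non-escaping. Choose points $z_n=g_{\s^n}(t_n)\to z$; then $t_n\to0$ by Lemma~\ref{LemRays}(c). By \eqref{EqHeight}, we have $|s^n_{k+1}|\le|E^k(z_n)|+h$, so we may assume that $\s^n\to\s$ entrywise.

Take $C\ge h$ in \eqref{EqGrowth}. Since $z$ does not escape, for every $t>0$ there is an $m$ with $|E^m(z)|+C<F^m(t)$. The same inequality holds for $z_n$ if $n$ is large, and \eqref{EqGrowth} gives $|s^n_{k+1}|\le F^k(t)$ for all $k\ge m$. Therefore $t_\s=0$, and Lemma~\ref{LemRays}(b) yields
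\[
|g_\s(u)-z|=\lim_{n\to\infty}|g_{\s^n}(u)-g_{\s^n}(t_n)|\le\omega(u)\qquad\text{for all }u>0.
\]
So $g_\s$ lands at $z$.
\end{proof}

For example, suppose that one critical orbit lands on a repelling cycle, and that the other one does so too or is unbounded. By Theorem~\ref{ThmPeriodic}, a preperiodic ray lands at each preperiodic critical value. Its two preimages at a critical point are symmetric about that point, so one is left and one is right. These rays and their images form a set $\Gamma$ as required, and all cores have degree $1$. So Theorem~\ref{ThmEveryPoint} contains the landing theorems of \cite{Schleicher}.

We now turn to $\lambda\sin z$ and $\lambda\cos z$. After a rotation, these are the odd and the even maps $E$, that is, those with $a=\mp b$. We call such a map {\em infinitely renormalizable} if some $\pm E^q$ has a quadratic-like restriction which straightens to an infinitely renormalizable polynomial. If a critical value is on a ray, then rays branch at precritical points, and we understand them as in \cite{PS2}.

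\begin{theorem}[The Sine and Cosine Families]\label{ThmFamilies}
Let $f(z)=\lambda\sin z$ or $f(z)=\lambda\cos z$ with $\lambda\in\C\sm\{0\}$. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $f$ has no irrationally indifferent cycle and is not infinitely renormalizable;
\item[(ii)] $\lambda$ is real;
\item[(iii)] the critical orbits are unbounded, and $f$ has no irrationally indifferent fixed point.
\end{enumerate}
Then every ray lands in $\C$, and every point of the Julia set is on a ray or is the landing point of a ray.
\end{theorem}
\begin{proof}
Two cases are known. If a critical value is on a ray, then $|E^{k+1}(v)/E^k(v)|\to\infty$. So distinct postcritical points satisfy $|z-w|\ge\eps\max\{|z|,|w|\}$ for some $\eps>0$, and all lie in $J$. For such maps the claim is \cite[Theorem~1.2]{PS2}. If there is an attracting or parabolic fixed point, then by symmetry both critical values lie in attracting or parabolic basins. The map is then strongly geometrically finite, and the claim is contained in \cite{ARS}.

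We show that all remaining maps are separated. If $E$ is odd, then $0$ is a repelling fixed point. Let $\Gamma$ consist of $0$, a cycle of rays landing there, and their images under $z\mapsto-z$. In case (ii), we also add their mirror images in the imaginary axis. Conditions (S1)--(S3) are clear.

If $E$ is even, then (S3) is automatic because $E(v)=E(-v)$. In case (ii), $f$ has a real fixed point, which is repelling, and we use a cycle of rays landing there together with their mirror images.

In the other cases, all fixed points of the even map $E$ are repelling. Since all fixed rays land, the separation theorem of Benini and Fagella \cite{BF} applies: each of the regions into which the closed fixed rays cut the plane contains an invariant parabolic basin or a fixed point at which no fixed ray lands. By Theorem~\ref{ThmPeriodic}, there is thus a fixed point $\alpha$ at which at least two periodic rays land. It is neither a critical point nor a critical value. We may assume that all periodic rays at $\alpha$ are on the same side. Let $\Pi_0$ be the curve formed by two of them, let $\Pi_j:=E^j(\Pi_0)$, and let $S_j$ be the component of $\C\sm\Pi_j$ with bounded imaginary parts.

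Some $S_j$ contains a critical value. Otherwise each $\Pi_j$ would bound a univalent preimage of $S_{j+1}$. This preimage would be $S_j$, because the other side of $\Pi_j$ contains a half plane. By Lemma~\ref{LemHoriz}, all points of $S_0$ far from the origin would escape, contrary to the density of bounded orbits. Since $E$ is even and $\alpha\ne0$, the curve $-\Pi_j$ consists of two rays on the other side and is disjoint from $\Pi_j$. Hence $S_j\cap(-S_j)=\emptyset$, and $S_j$ contains only one of $\pm v$. A component of $E^{-1}(S_j)$ is then a double cover of $S_j$. Its two ends are exchanged by the symmetry about its critical point, so one is left and one is right. Each of its boundary curves joins the two ends, and this gives (S2).

It remains to check condition (3) of Theorem~\ref{ThmUniform}. If $E$ is even, a cycle of nests contains at most one critical value, because nests containing $v$ and $-v$ are distinct and have the same image. So cores have degree at most $2$. If $E$ is odd and the cycle of $P$ contains both critical values, then $P$ has period $2j$ and $E^jP=-P$. In this case the construction of Lemma~\ref{LemCore} applies to $-E^j$, and it gives a quadratic-like map whose filled Julia set is a core. So every periodic nest has a core which is a point or a homeomorphic copy of a connected quadratic filled Julia set.

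In case (iii), all cores are points. In case (i), the quadratic polynomials have no irrationally indifferent cycles and are not infinitely renormalizable, so their Julia sets are locally connected \cite{Orsay,Hubbard}. In case (ii), $\Gamma$ and the nests of the critical values are mirror symmetric, and the construction can be done symmetrically. The quadratic polynomials are then real, and connected Julia sets of real quadratic polynomials are locally connected \cite{LvS}.
\end{proof}

\section{Dynamics and Dimension}

\noindent{\sc The dimension paradox.}
Suppose that Theorem~\ref{ThmEveryPoint} applies and that $J=\C$. Then $R$ is a union of disjoint curves and has Hausdorff dimension $1$, while every point of $\C\sm R$ is the endpoint of one of these curves.

For a separated map, a Siegel disk would lie in a core. So this situation occurs for every real map $\lambda\sin z$ or $\lambda\cos z$ without attracting or parabolic cycles, including the infinitely renormalizable ones. It also occurs for every $\lambda\sin z$ with $|\lambda|>1$ whose critical orbits are unbounded and not on rays.

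These orbits can be dense in $\C$. Indeed, near a parameter for which the critical orbits are strictly preperiodic, such as $\lambda=\pi$, they do not form normal families in $\lambda$. By Montel's theorem, a small perturbation makes a critical orbit land on a repelling periodic point in any prescribed disk. By Baire's theorem, the critical orbits are dense for a residual subset of the closure of these parameters in $\{|\lambda|>1\}$.

\medskip\noindent{\sc The condition on small Julia sets is needed.}
Theorem~\ref{ThmUniform} shows this for uniform landing, but the conclusion of Theorem~\ref{ThmEveryPoint} can fail as well. Choose $\mu$ such that $\mu z+z^2$ has a Cremer point at $0$, and let $c=\pi/2+2\pi n$ with $n$ large. By Rouch\'e's theorem, $z\cot z=\mu$ has a solution $z_0=c+O(1/c)$. Set $\lambda:=z_0/\sin z_0=c+O(1/c)$. Then $z_0$ is a fixed point of $\lambda\sin z$ with multiplier $\mu$. This map is separated, and it has a quadratic-like restriction from a subdomain of $D(c,1)$ containing $z_0$ onto $D(\lambda,0.4|\lambda|)$. Indifferent multipliers are invariant under straightening \cite{Naishul}, so we obtain the polynomial $\mu z+z^2$. Its critical point is not accessible from the complement of the Julia set \cite{Kiwi}. Hence $c$ is a point in the Julia set of $\lambda\sin z$ which is neither on a ray nor a landing point.

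\medskip\noindent{\sc Remark on possible extensions.}
One would like to have Theorem~\ref{ThmFamilies}(i) for all pairs $(a,b)$. We have not proved this. The main obstacle is that both critical values might lie in the same piece at every depth. The preimages of such pieces are periodic strips on which $E$ has infinite degree, as for exponential maps, and our degree estimates and Theorem~\ref{ThmBH} no longer apply. Theorem~\ref{ThmPeriodic} does hold for these maps. We have also left open whether, in its generality, every parabolic periodic point is a landing point.

\end{document}
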